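\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Growth laws with kinetic undercooling]{Convergence to a travelling wave and the $t^{2/3}$ law\\ in the Stefan problem with kinetic undercooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a planar crystal growing into an undercooled melt, when the speed of the interface $x=s(t)$ is an increasing function of the undercooling at the interface. Formal arguments going back to the 1980s predict three regimes, according to the undercooling $\Delta$ of the distant melt: growth like $t^{1/2}$ if $\Delta<1$, a travelling wave if $\Delta>1$, and growth like $t^{2/3}$ if $\Delta=1$. We establish the three regimes for the one-phase and two-phase problems, with no smallness or monotonicity assumption on the data. For the kinetic law $s'=\mu u$ and $\Delta=1$ we obtain $s'(t)\sim(\mu/3t)^{1/3}$ whenever the initial undercooling is $1+o(x^{-1/2})$. This condition is sharp, and we find the exact growth law for every slower algebraic tail. Nonlinear kinetic laws are included. The proof develops the touching method of Cao, Du and Ni. At $\Delta=1$ there is no wave to converge to, so we touch the solution with decelerating similarity solutions, at times chosen as P\'olya peaks of the speed.
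\end{abstract}

\maketitle

\section{Introduction and basic results}

The freezing of an undercooled liquid is classically described by the Stefan problem
\begin{equation}\label{classical}
u_t=u_{xx}\ \mbox{ for } x>s(t),\qquad u(t,s(t))=0,\qquad s'(t)=u_x(t,s(t)).
\end{equation}
The liquid occupies $x>s(t)$, and $u$ is the amount by which the temperature lies below the melting point, in units of latent heat divided by specific heat. If $u(0,\cdot)\equiv\Delta\in(0,1)$, then \eqref{classical} has Neumann's similarity solution $s(t)=2\alpha\sqrt t$, where
\begin{equation}\label{f}
\alpha=\Delta f(\alpha),\qquad f(\alpha):=\frac{e^{-\alpha^2}}{\sqrt\pi\,\erfc\alpha}.
\end{equation}
If $\Delta=1$, there is instead a travelling wave $1-e^{-c(x-ct)}$ for every $c>0$. For the stability of these solutions see \cite{RX}, and for recent results on the growth of $s(t)$ in \eqref{classical} see \cite{BFH, BH}.

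As a model of rapid solidification, \eqref{classical} is defective. It selects no speed when $\Delta=1$, it has neither type of solution when $\Delta>1$, and its solutions can blow up. The standard remedy is to let the interface itself be undercooled, and to make its speed a function of this undercooling. Allowing also for heat conduction in the solid, one arrives at
\begin{equation}\label{P}
\begin{cases}
u_t=u_{xx}, & t>0,\ x>s(t),\\
u_t=d\,u_{xx}, & t>0,\ x<s(t),\\
s'(t)=u_x(t,s(t)+)-k\,u_x(t,s(t)-), & t>0,\\
s'(t)=\kappa\big(u(t,s(t))\big), & t>0,\\
s(0)=0,\quad u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
with $u$ continuous across the interface. Here $d>0$ and $k\ge0$ are the relative diffusivity and conductivity of the solid. The choice $k=0$ gives the one-phase model, and $k=d=1$ gives the symmetric model. Existence theory for problems of this type goes back to Visintin \cite{V} and Xie \cite{X}, and the limit of vanishing kinetic undercooling is treated in \cite{BS}.

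The expected large time behaviour of \eqref{P} has long been known. For $\kappa(\theta)=\mu\theta$ and a melt of uniform undercooling $\Delta$, it is
\begin{equation}\label{prediction}
s(t)\sim\begin{cases}
2\alpha\,t^{1/2} & \mbox{ if } \Delta<1,\\
(9\mu/8)^{1/3}\,t^{2/3} & \mbox{ if } \Delta=1,\\
\mu(\Delta-1)\,t & \mbox{ if } \Delta>1.
\end{cases}
\end{equation}
This picture emerges from the work of Umantsev \cite{U}, Dewynne, Howison, Ockendon and Xie \cite{DHOX}, L\"owen, Bechhoefer and Tuckerman \cite{LBT}, and Charach and Zaltzman \cite{CZ}; see also \cite{EK}. It was observed in \cite{DHOX} that the case $\Delta=1$ is sensitive to the initial temperature. These works rest on explicit solutions, formal asymptotics and computation. We are not aware of a proof that the travelling wave attracts general solutions when $\Delta>1$, or of a proof of the $t^{2/3}$ law. The exponent $2/3$ has been obtained rigorously for certain random growth models \cite{DT, ENS}, but there it is produced by fluctuations, which are absent from \eqref{P}.

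In this paper we prove \eqref{prediction}, at the level of the speed $s'(t)$. We assume that, for some $\mu>0$ and $p\ge1$,
\[
(\mathbf K):\quad
\kappa\in C^1([0,\infty)),\quad \kappa(0)=0,\quad \kappa'>0 \mbox{ in } (0,\infty),\quad
\lim_{\theta\to0^+}\frac{\kappa'(\theta)}{\theta^{p-1}}=p\mu .
\]
This covers the linear law and the Wilson--Frenkel law ($p=1$), as well as the quadratic law of spiral growth ($p=2$). Some monotonicity is needed, since with the opposite monotonicity such fronts can pulsate chaotically \cite{FRS}. For $\Delta>0$ the initial function is taken from
\[
\mathcal X(\Delta):=\Big\{u_0\in C(\R)\cap L^\infty(\R):\ u_0\ge0,\ \lim_{x\to+\infty}u_0(x)=\Delta\Big\}.
\]

By a solution we mean a pair $(u,s)$ such that $s\in C^1([0,\infty))$, $u$ is continuous and bounded on each $[0,T]\times\R$, and for $t>0$ the function $u$ is $C^{1,2}$ up to the interface from either side. Our first result is of a standard kind. We prove it because we need it on the whole line, with uniform bounds.

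\begin{theorem}\label{th1}
Suppose that $(\mathbf K)$ holds and $u_0\in\mathcal X(\Delta)$. Then \eqref{P} has a unique solution, defined for all $t>0$. It satisfies $0\le u\le M:=\sup u_0$, and $u(t,x)>0$ for $t>0$, $x\ge s(t)$. Moreover, $u_{xx}$ is bounded on $\{t\ge1,\ x\ne s(t)\}$.
\end{theorem}

Our main result describes the three regimes.

\begin{theorem}\label{th2}
Let $(u,s)$ be the solution given by Theorem \ref{th1}.
\begin{enumerate}
\item[(i)] If $\Delta>1$, then $\lim_{t\to\infty}s'(t)=c_*:=\kappa(\Delta-1)$, and for every $R>0$,
\[
\lim_{t\to\infty}\ \sup_{z\ge-R}\big|u(t,s(t)+z)-\Delta+e^{-c_*\max\{z,0\}}\big|=0 .
\]
\item[(ii)] If $\Delta=1$ and $u_0(x)=1+o(x^{-1/(p+1)})$ as $x\to+\infty$, then
\begin{gather}
\lim_{t\to\infty}t^{\frac p{2p+1}}s'(t)=\Big(\frac{p\,\mu^{1/p}}{2p+1}\Big)^{\frac p{2p+1}},\label{law}\\
\lim_{t\to\infty}\ \sup_{z\ge0}\big|u(t,s(t)+z)-1+e^{-s'(t)z}\big|=0.\label{profile}
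\end{gather}
In particular, $s(t)\sim(9\mu/8)^{1/3}t^{2/3}$ when $p=1$.
\item[(iii)] If $\Delta<1$, then $\sqrt t\,s'(t)$ stays between two positive constants for $t\ge1$. Suppose in addition that $\Delta_s:=\lim_{x\to-\infty}u_0(x)$ exists, and that
\begin{equation}\label{cond}
\mbox{either}\quad k\Delta_s\le d(1-\Delta),\qquad\mbox{or}\quad d=1\ \mbox{ and }\ k\Delta_s\le\Delta .
\end{equation}
Then $\sqrt t\,s'(t)$ converges to the unique root $\alpha$ of
\begin{equation}\label{alpha}
\alpha=\Delta f(\alpha)+\frac{k\Delta_s}{\sqrt d}\,f\Big(-\frac\alpha{\sqrt d}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

In (i) and (ii) the limits do not depend on $d$, $k$ or the initial temperature of the solid. Condition \eqref{cond} holds for the one-phase model, for a solid initially at the melting point, and for the symmetric model with uniform initial temperature. When it fails, we obtain the order of $s'(t)$ but not the constant.

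The next theorem shows that the decay assumed in (ii) cannot be weakened, and it makes precise the sensitivity noticed in \cite{DHOX}.

\begin{theorem}\label{th3}
In Theorem \ref{th1}, let $\Delta=1$ and
\begin{equation}\label{tail}
u_0(x)=1+(A+o(1))\,x^{-a}\quad\mbox{as } x\to+\infty .
\end{equation}
Define $\beta_*,e_1,e_2$ in the following three cases by
\[
\begin{array}{llll}
{\rm (I)} & a=\frac1{p+1},\ A\in\R: & \beta_*=\frac p{2p+1}, & (e_1,e_2)=(1,1);\\[1.5mm]
{\rm (II)} & 0<a<\frac1{p+1},\ A>0: & \beta_*=\frac{ap}{1+ap}, & (e_1,e_2)=(1,0);\\[1.5mm]
{\rm (III)} & 0<a<\frac1{p+1},\ A<0: & \beta_*=\frac{1-a}{2-a}, & (e_1,e_2)=(0,1).
\end{array}
\]
Then \eqref{profile} holds, and $t^{\beta_*}s'(t)$ converges to the unique positive root $\gamma$ of
\begin{equation}\label{gamma}
e_1\Big(\frac\gamma\mu\Big)^{1/p}-e_2\frac{\beta_*}{\gamma^2}=A\Big(\frac{1-\beta_*}\gamma\Big)^{a}.
\end{equation}
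\end{theorem}

Theorem \ref{th2}(ii) is case (I) with $A=0$.

Our starting point is the touching method, introduced by Cao, Du and Ni \cite{CDN} for a retreating front in a population model. They translate a semi-wave so that its front meets the free boundary at a given time, compare the two solutions before that time, and read off a bound for the flux at the meeting point. Since the liquid in \eqref{P} also retreats, this idea is well suited to our problem, but there are two new obstacles. First, the boundary value in \cite{CDN} is a given constant, whereas here it is unknown, so two fronts can meet without the solutions touching. We therefore touch at record times of $t^\beta s'(t)$, a device borrowed from the P\'olya peaks of function theory (see \cite{DS}). Second, for $\Delta=1$ the flux balance is satisfied to leading order by every small speed, and the law \eqref{law} is decided by terms of relative size $1/(t\,s'(t)^2)$. We capture these terms by touching with similarity solutions whose deceleration is matched to the exponent $\beta$.

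Section 2 contains the proof of Theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} are proved in Section 3: the comparison functions are introduced in Subsection 3.2, the touching method is set up in Subsection 3.3, and it is applied to $\Delta\ne1$ and to $\Delta=1$ in Subsections 3.4 and 3.5. Some elementary facts about the function $f$ are verified in Section 4.

\section{Proof of Theorem \ref{th1}}

Throughout the paper we write $m:=k/\sqrt d$ and, for $z\ge0$,
\[
\theta(t):=u(t,s(t)),\quad c(t):=s'(t),\quad U(t,z):=u(t,s(t)+z),\quad V(t,z):=u(t,s(t)-\sqrt d\,z).
\]
Then \eqref{P} is equivalent to
\begin{gather}
U_t=U_{zz}+cU_z,\qquad V_t=V_{zz}-\frac c{\sqrt d}V_z\qquad\mbox{for } z>0,\label{UV}\\
U(t,0)=V(t,0)=\theta(t),\qquad c(t)=\kappa(\theta(t))=U_z(t,0)+mV_z(t,0).\label{St}
\end{gather}
In this section $\kappa$ is extended to $\R$ as an odd function.

\subsection{Local existence and uniqueness}
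Set
\[
X:=U+mV,\quad Y:=U-V,\quad F_1:=c\,(U-mV/\sqrt d),\quad F_2:=c\,(U+V/\sqrt d).
\]
The problem becomes
\[
X_t=X_{zz}+\partial_zF_1,\quad X_z(t,0)=c(t),\qquad Y_t=Y_{zz}+\partial_zF_2,\quad Y(t,0)=0,
\]
with $c=\kappa(X(t,0)/(1+m))$. Let $G^N(t,z,y)$ and $G^D(t,z,y)$ be the Neumann and Dirichlet heat kernels of the half line. After an integration by parts, Duhamel's formula reads
\begin{align*}
X(t,z)&=\int_0^\infty G^N(t,z,y)X(0,y)\,dy-\int_0^t\!\!\int_0^\infty G^N_y(t-\tau,z,y)F_1(\tau,y)\,dy\,d\tau\\
&\qquad-\int_0^tG^N(t-\tau,z,0)\big[c(\tau)+F_1(\tau,0)\big]\,d\tau,\\
Y(t,z)&=\int_0^\infty G^D(t,z,y)Y(0,y)\,dy-\int_0^t\!\!\int_0^\infty G^D_y(t-\tau,z,y)F_2(\tau,y)\,dy\,d\tau .
\end{align*}
The function $G^N(t,z,0)$ and the $L^1(dy)$ norms of $G_y^N$ and $G_y^D$ are at most $Ct^{-1/2}$. Also $c,F_1,F_2$ are locally Lipschitz functions of $(X,Y)$ in the supremum norm, and $Y(0,0)=0$. So the right-hand sides define a contraction on a ball of bounded continuous pairs on $[0,T]\times[0,\infty)$, for some $T>0$ depending only on a bound for $\|u_0\|_\infty$.

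Fix $\sigma\in(0,1)$. Heat potentials with bounded densities are H\"older continuous, so the fixed point is $C^{\sigma/2,\sigma}$ for $t>0$. The densities are then H\"older continuous, which gives $X,Y\in C^{(1+\sigma)/2,1+\sigma}$. Now $c\in C^{(1+\sigma)/2}$ and $\partial_zF_i\in C^{\sigma/2,\sigma}$, and the Schauder estimates \cite{L} give $X,Y\in C^{1+\sigma/2,2+\sigma}$ up to $z=0$. On $[T/2,T]\times[0,\infty)$ all these norms are controlled by $\|u_0\|_\infty$. Since every solution satisfies the integral equations, local existence and uniqueness follow.

\subsection{Global existence}
Consider a solution on $[0,T]$. Let $\psi:=\sqrt{1+z^2}+Ct$, with $C$ so large that $\psi$ is a strict upper solution of both equations in \eqref{UV}. Suppose that for some $\epsilon>0$ the maximum of $\max\{U,V\}-\epsilon\psi$ exceeds $M$. It can only be attained at a point with $t>0$ and $z=0$. There $U_z\le0$ and $V_z\le0$, while $\kappa(\theta)>0$, which contradicts \eqref{St}. Hence $u\le M$, and the same argument at a negative minimum gives $u\ge0$.

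The local construction can therefore be repeated with a fixed time step. This yields global existence and the bound on $u_{xx}$. By the strong maximum principle, $U>0$ for $t,z>0$. If $\theta(t)=0$ for some $t>0$, then $U_z(t,0)>0$ by Hopf's lemma and $V_z(t,0)\ge0$, again contradicting \eqref{St}. \qed

\section{Proof of Theorems \ref{th2} and \ref{th3}}

By Theorem \ref{th1}, $\theta$ and $c$ are positive for $t>0$. To treat the two phases together, we let $(W,b)$ denote either $(U,c)$ or $(V,-c/\sqrt d)$, so that
\begin{equation}\label{W}
W_t=W_{zz}+b(t)W_z\ \mbox{ for } z>0,\qquad W(t,0)=\theta(t).
\end{equation}
We write $L_-\le L_+$ for the lower and upper limits of $W(0,z)$ as $z\to\infty$; thus $L_\pm=\Delta$ when $W=U$. The lower and upper limits of $\theta(t)$ as $t\to\infty$ are denoted by $\theta_-\le\theta_+$.

\subsection{Behaviour far from the interface and in the solid}

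\begin{lemma}\label{far}
Let $\hat u$ be the bounded solution of $\hat u_t=\hat u_{xx}$ on $\R$ with initial function $u_0$.
\begin{enumerate}
\item[(i)] $|U(t,z)-\hat u(t,s(t)+z)|\le M\erfc\big(z/(2\sqrt t)\big)$ for $t>0$, $z\ge0$.
\item[(ii)] For fixed $T$, all limit points of $W(T,z)$ as $z\to\infty$ lie in $[L_-,L_+]$.
\item[(iii)] $\limsup_{t\to\infty}\sup_{z\ge0}W(t,z)\le\max\{L_+,\theta_+\}$.
\item[(iv)] If $0\le\theta'\le\theta\le\theta''$ on $[T,t]$, then for $z\ge0$,
\[
\theta'\erfc\frac z{2\sqrt{t-T}}\le V(t,z)\le\theta''+M\erf\frac z{2\sqrt{t-T}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $s$ is increasing, $u-\hat u$ solves the heat equation in $(0,t]\times(s(t),\infty)$. It vanishes initially and is bounded by $M$ in absolute value. This gives (i), and hence (ii) for $U$. For $V$ we argue in the same way in $x<0$, with diffusivity $d$.

For (iii), let $K>\max\{L_+,\theta_+\}$ and choose $T$ with $\theta<K$ on $[T,\infty)$. By (ii), $(W(T,\cdot)-K)^+$ has compact support in $(0,\infty)$. The solution of the differential equation in \eqref{W} on the whole line with this initial function lies above $W-K$. It is a translated solution of the heat equation, so it tends to $0$ uniformly.

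The two bounds in (iv) solve the heat equation. The first is nonincreasing in $z$ and the second is increasing. As $c\ge0$, they are a lower and an upper solution of the equation for $V$.
\end{proof}

\subsection{Semi-waves and similarity solutions}
Fix a time $t_0$. For $\tau\le t_0$ put
\[
y(\tau):=-\int_\tau^{t_0}b(\tau')\,d\tau' .
\]
If $H(\tau,x)$ solves $H_\tau=H_{xx}$, then $H(\tau,y(\tau)+z)$ solves the differential equation in \eqref{W}. We use two families of such functions.

For $\Delta'>\theta'$ and $c'>0$, the \emph{semi-wave} with parameters $(\Delta',\theta',c')$ is
\[
H(\tau,x):=q\big(x+c'(t_0-\tau)\big),\qquad q(z):=\Delta'-(\Delta'-\theta')e^{-c'z}.
\]
The function $q$ is increasing, $q(0)=\theta'$, and in the liquid ($b=c$) we have
\begin{equation}\label{sw}
H(\tau,y(\tau)+z)=q(z+\zeta(\tau)),\qquad \zeta(\tau):=\int_\tau^{t_0}(c'-c(\tau'))\,d\tau' .
\end{equation}
Primes on $\Delta,\theta,c$ always mark constants, not derivatives.

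For $\alpha\in\R$, the \emph{similarity solution} is
\[
P_\alpha(\tau,x):=1-\frac1{\erfc\alpha}\erfc\frac{x+2\alpha\sqrt{t_0}}{2\sqrt\tau}.
\]
It satisfies $P_\alpha(t_0,0)=0$, $\partial_xP_\alpha(t_0,0)=f(\alpha)/\sqrt{t_0}$, and
\begin{equation}\label{ss}
P_\alpha(\tau,y(\tau)+z)=\Pi\Big(\frac{z+\zeta_\alpha(\tau)}{2\sqrt\tau}\Big),\qquad
\zeta_\alpha(\tau):=\int_\tau^{t_0}\Big(\frac\alpha{\sqrt{\tau'}}-b(\tau')\Big)d\tau' .
\end{equation}
Here $\Pi(v):=1-\erfc(\alpha+v)/\erfc\alpha$ has a positive derivative, and $\Pi(-\infty)<0=\Pi(0)$, $\Pi(\infty)=1$.

The following lemma is proved in Section 4.

\begin{lemma}\label{lf}
{\rm (i)} We have $f(\alpha)>\alpha$ and $0<f'(\alpha)<1$ on $\R$, and $f(\alpha)=\alpha+\frac1{2\alpha}+O(\alpha^{-3})$ as $\alpha\to\infty$. Moreover, $\erfc(\alpha+v)\le e^{-v^2}\erfc\alpha$ for $\alpha,v\ge0$.

{\rm (ii)} Let $0<\Delta<1$. Then $\alpha-\Delta f(\alpha)$ is increasing and has a zero $\alpha_0>0$, and \eqref{alpha} has a unique root. If \eqref{cond} holds, then
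\[
\Phi(\alpha):=\alpha-\Delta f(\alpha)+m\Delta_sf(-\alpha/\sqrt d)
\]
is strictly increasing on $[\alpha_0,\infty)$.
\end{lemma}

\subsection{The touching method}
The touching argument of \cite{CDN} will be used in the following form.

\begin{lemma}\label{touch}
Let $T<t_0$, and let $H$ be a smooth solution of $H_\tau=H_{xx}$ which is bounded above on $\{T\le\tau\le t_0,\ x\ge y(\tau)\}$. Suppose that
\[
H(T,y(T)+z)\le W(T,z)\ \mbox{ for } z\ge0,\qquad H(\tau,y(\tau))\le\theta(\tau)\ \mbox{ for } T\le\tau\le t_0 .
\]
Then $H(t_0,z)\le W(t_0,z)$ for $z\ge0$. If also $H(t_0,0)=\theta(t_0)$, then $H_x(t_0,0)\le W_z(t_0,0)$. The same holds with all inequalities reversed if $H$ is bounded below.
\end{lemma}

\begin{proof}
Apply the maximum principle to $H(\tau,y(\tau)+z)-W(\tau,z)$, and recall that $y(t_0)=0$.
\end{proof}

We now choose the touching times. Let $\beta\ge0$. We call $t_n\to\infty$ a \emph{lower $\beta$-sequence} if
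\[
\tau^\beta c(\tau)\ge t_n^\beta c(t_n)\quad\mbox{for } 1\le\tau\le t_n,
\]
and an \emph{upper $\beta$-sequence} if the reverse inequality holds. Along such a sequence we take $t_0=t_n$ and write
\[
c_n:=c(t_n),\quad\theta_n:=\theta(t_n),\quad s_n:=s(t_n),\quad\lambda_n:=\sqrt{t_n}\,c_n,\quad r:=\tau/t_n .
\]
Constants $C$ do not depend on $n$.

\begin{lemma}\label{peaks}
Let $\rho>0$, and let $\gamma_-\le\gamma_+$ in $[0,\infty]$ be the lower and upper limits of $t^\rho c(t)$ as $t\to\infty$. If $\gamma_-<\infty$ and $0\le\beta<\rho$, there is a lower $\beta$-sequence with $t_n^\rho c_n\to\gamma_-$. If $\gamma_+>0$ and $\beta>\rho$, there is an upper $\beta$-sequence with $t_n^\rho c_n\to\gamma_+$.
\end{lemma}

\begin{proof}
Take $T_n\to\infty$ with $T_n^\rho c(T_n)\to\gamma_-$, and let $t_n$ minimize $t^\beta c(t)$ on $[1,T_n]$. The minimum tends to $0$, so $t_n\to\infty$. Moreover,
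\[
t_n^\rho c_n=t_n^{\rho-\beta}\,t_n^\beta c_n\le T_n^{\rho-\beta}\,T_n^\beta c(T_n)\to\gamma_- .
\]
For the second assertion use a maximizer. The maximum tends to $\infty$, and the displayed inequality is reversed because $\rho-\beta<0$.
\end{proof}

Along a lower sequence, $\theta\ge\theta_n$ on $[1,t_n]$. So Lemma \ref{far}(iv) gives, for large $n$,
\begin{equation}\label{solid}
\sqrt{t_n}\,V_z(t_n,0)\ge-\theta_n .
\end{equation}
By $(\mathbf K)$ there is $p_0>0$ with $v\kappa'(v)\ge p_0\kappa(v)$ on $(0,M]$. Along an upper $\beta$-sequence we therefore have
\begin{equation}\label{excess}
\theta(\tau)\le\theta_nr^{-\beta/p_0}\le\theta_n\big(1+C(1-r)\big)\quad\mbox{for } 1/2\le r\le1 .
\end{equation}

\begin{lemma}\label{flux}
{\rm (i)} If $\alpha<\liminf_{t\to\infty}\sqrt t\,b(t)$, then along every lower sequence with $\theta_n\to0$,
\[
\liminf_{n\to\infty}\sqrt{t_n}\,W_z(t_n,0)\ge L_-f(\alpha).
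\]
{\rm (ii)} If $\theta_+=0$ and $\alpha>\limsup_{t\to\infty}\sqrt t\,b(t)$, then along every upper sequence,
\[
\limsup_{n\to\infty}\sqrt{t_n}\,W_z(t_n,0)\le L_+f(\alpha).
\]
\end{lemma}

\begin{proof}
In both parts we apply Lemma \ref{touch} to $H:=\theta_n+LP_\alpha$, with $T\ge1$ independent of $n$.

(i) If $L_-=0$, then $W=V$ and \eqref{solid} suffices. Otherwise let $0<L<L_-$. Choose $\delta>0$ and $T$ with $\sqrt\tau\,b(\tau)\ge\alpha+\delta$ for $\tau\ge T$. Then $\zeta_\alpha(\tau)\le-2\delta(\sqrt{t_n}-\sqrt\tau)$, and \eqref{ss} gives $H(\tau,y(\tau))\le\theta_n\le\theta(\tau)$. By Lemma \ref{far}(ii) there is $R$ such that $W(T,z)\ge\theta_n+L\ge H$ for $z\ge R$ and large $n$. For $0\le z\le R$ we have $H(T,y(T)+z)\to L\Pi(-\infty)<0$ uniformly. Hence $\sqrt{t_n}\,W_z(t_n,0)\ge Lf(\alpha)$ for large $n$.

(ii) Let $L>L_+$. Choose $\delta>0$ such that $\sqrt\tau\,b(\tau)\le\alpha-\delta$ for all large $\tau$. For such $\tau\le t_n$,
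\[
P_\alpha(\tau,y(\tau))\ge\Pi\big(\delta(r^{-1/2}-1)\big)\ge\Pi\big(\delta(1-r)/2\big)\ge\epsilon(1-r),
\]
where $\epsilon>0$ depends only on $\alpha$ and $\delta$. Fix $T$ so large that this holds for $\tau\ge T$, that $\theta\le\epsilon L/2$ on $[T,\infty)$, and that $\sup W(T,\cdot)<L$; the last is possible by Lemma \ref{far}(iii). Then $H(\tau,y(\tau))\ge\theta(\tau)$ for $r\le1/2$. For $r\ge1/2$ and large $n$ the same inequality follows from \eqref{excess}. Finally $\zeta_\alpha(T)\to\infty$, so $H(T,y(T)+z)\to L$ uniformly in $z\ge0$. Hence $\sqrt{t_n}\,W_z(t_n,0)\le Lf(\alpha)$ for large $n$.
\end{proof}

\subsection{The cases $\Delta>1$ and $\Delta<1$}

\begin{proof}[Proof of Theorem \ref{th2}{\rm (i)} and {\rm (iii)}]
Let $\alpha_-\le\alpha_+$ in $[0,\infty]$ be the lower and upper limits of $\sqrt t\,c(t)$. We proceed in five steps. The first two are valid for every $\Delta>0$.

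\textbf{Step 1.} We show that $\theta_+\le\max\{\Delta-1,0\}$.

Let $\theta'>\theta_+$, $c'>\kappa(\theta')$ and $\Delta'>\max\{\Delta,\theta'\}$. By Lemma \ref{far}(iii), we can fix $T$ with $\theta\le\theta'$ on $[T,\infty)$ and $\sup U(T,\cdot)<\Delta'$. In \eqref{sw} we have $\zeta\ge0$ on $[T,t_0]$, and $\zeta(T)\to\infty$ as $t_0\to\infty$. Lemma \ref{touch} gives
\begin{equation}\label{up}
U(t,z)\le\Delta'-(\Delta'-\theta')e^{-c'z}\quad\mbox{for } z\ge0 \mbox{ and all large } t.
\end{equation}
Take $t_n\to\infty$ with $\theta(t_n)\to\theta_+$. By Theorem \ref{th1},
\begin{equation}\label{taylor}
\Big|W_z(t,0)-\frac{W(t,z)-\theta(t)}z\Big|\le Cz\quad\mbox{for } t\ge1,\ z>0 .
\end{equation}
We insert \eqref{up}, let $n\to\infty$, let $(\Delta',\theta',c')$ tend to $(\max\{\Delta,\theta_+\},\theta_+,\kappa(\theta_+))$, and finally let $z\to0$. The result is
\[
\limsup_{n\to\infty}U_z(t_n,0)\le\kappa(\theta_+)\max\{\Delta-\theta_+,0\}.
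\]
In the same way, Lemma \ref{far}(iv) gives $\limsup V_z(t_n,0)\le0$. By \eqref{St}, either $\theta_+=0$ or $\Delta-\theta_+\ge1$.

\textbf{Step 2.} We show that
\begin{equation}\label{am}
\mbox{either}\quad\alpha_-=\infty\quad\mbox{or}\quad\alpha_-\ge\Delta f(\alpha_-).
\end{equation}

If $\alpha_-<\infty$, Lemma \ref{peaks} gives a lower $0$-sequence with $\lambda_n\to\alpha_-$, and then $\theta_n\to0$. The inequality in \eqref{am} follows from \eqref{St}, \eqref{solid} and Lemma \ref{flux}(i) for $U$. As $f(\alpha)>\alpha$, we conclude that
\begin{equation}\label{fast}
\sqrt t\,c(t)\to\infty\quad\mbox{whenever }\Delta\ge1 .
\end{equation}

\textbf{Step 3.} We prove (i).

Let $\Delta>1$, and suppose that $\theta_-=0$. Minimizing $\theta$ on $[1,n]$ gives a lower $0$-sequence with $\theta_n\to0$. Fix $\Delta'\in(1,\Delta)$, and use the semi-wave with parameters $(\Delta',\theta_n,c_n)$ and $T=1$. Here $\zeta\le0$, so $q(\zeta(\tau))\le\theta_n\le\theta(\tau)$. Since $U(1,\cdot)$ is positive and tends to $\Delta$, for large $n$ we also have
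\[
q(z+\zeta(1))\le\min\{\Delta',\theta_n+\Delta'c_nz\}\le U(1,z)\quad\mbox{for } z\ge0 .
\]
Thus $U_z(t_n,0)\ge(\Delta'-\theta_n)c_n$ by Lemma \ref{touch}. With \eqref{St} and \eqref{solid} this gives $1\ge\Delta'-\theta_n-m\theta_n/\lambda_n$, which by \eqref{fast} is false for large $n$. Hence $\theta_->0$.

Now let $0<\theta'<\theta_-$, $0<c'<\kappa(\theta')$ and $\theta'<\Delta'<\Delta$. Fix $T$ with $\theta\ge\theta'$ on $[T,\infty)$. Then $\zeta\le0$ on $[T,t_0]$, and $\zeta(T)\to-\infty$ as $t_0\to\infty$. So $q(z+\zeta(T))$ is eventually negative on any bounded set of $z$, and it is always less than $\Delta'$. Lemmas \ref{far}(ii) and \ref{touch} give
\begin{equation}\label{low}
U(t,z)\ge\Delta'-(\Delta'-\theta')e^{-c'z}\quad\mbox{for } z\ge0 \mbox{ and all large } t.
\end{equation}
We use \eqref{taylor} as in Step 1, along a sequence with $\theta(t_n)\to\theta_-$, together with \eqref{low} and the lower bound in Lemma \ref{far}(iv). This yields $\kappa(\theta_-)\ge\kappa(\theta_-)(\Delta-\theta_-)$, that is, $\theta_-\ge\Delta-1$.

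Therefore $\theta(t)\to\Delta-1$ and $c(t)\to c_*$. The convergence of the profile follows from \eqref{up} and \eqref{low} in the liquid, and from Lemma \ref{far}(iv) in the solid.

\textbf{Step 4.} We show that $\alpha_0\le\alpha_-\le\alpha_+<\infty$ when $\Delta<1$.

By Step 1, $\theta_+=0$. If $\alpha_+=\infty$, there is an upper $1$-sequence with $\lambda_n\to\infty$. Choose $\Delta'>\Delta$ and $\delta\in(0,1)$ with $(1+2\delta)\Delta'<1$. We use the semi-wave with parameters $(\Delta',\theta_n,(1+2\delta)c_n)$ and $T=t_n/(1+\delta)$.

On $[T,t_n]$ we have $c\le(1+\delta)c_n$, so $c'\zeta(\tau)\ge\delta\lambda_n^2(1-r)$. For large $n$, it follows from \eqref{excess} that
\[
q(\zeta(\tau))\ge\theta_n+(\Delta'-\theta_n)\big(1-e^{-(1-r)}\big)\ge\theta(\tau).
\]
Also $q(\zeta(T))\to\Delta'$, while $\sup U(T,\cdot)\le\Delta+o(1)$ by Lemma \ref{far}(iii). Lemma \ref{touch} gives $U_z(t_n,0)\le(1+2\delta)\Delta'c_n$. Lemma \ref{flux}(ii) with $\alpha=1$ gives $\sqrt{t_n}\,V_z(t_n,0)\le C$. Hence $\lambda_n\le(1+2\delta)\Delta'\lambda_n+C$, a contradiction. So $\alpha_+<\infty$, and $\alpha_-\ge\alpha_0$ by \eqref{am}.

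\textbf{Step 5.} We finish the proof of (iii).

Take a lower sequence with $\lambda_n\to\alpha_-$ and an upper sequence with $\lambda_n\to\alpha_+$. Applying Lemma \ref{flux} in both phases, we obtain from \eqref{St} that
\[
\alpha_-\ge\Delta f(\alpha_-)+m\Delta_sf(-\alpha_+/\sqrt d),\qquad
\alpha_+\le\Delta f(\alpha_+)+m\Delta_sf(-\alpha_-/\sqrt d).
\]
Subtracting gives $\Phi(\alpha_+)\le\Phi(\alpha_-)$. By Lemma \ref{lf}(ii), $\alpha_-=\alpha_+$, and this number solves \eqref{alpha}.
\end{proof}

\subsection{The critical case $\Delta=1$}
We now assume \eqref{tail}. By Steps 1 and 2 above, $\theta(t)\to0$ and $\sqrt t\,c(t)\to\infty$. The next lemma gives the flux balance to the accuracy that decides the growth law.

\begin{lemma}\label{fine}
Let $0<\beta<1/2$.
\begin{enumerate}
\item[(i)] Along every lower $\beta$-sequence,
\begin{equation}\label{key}
(1+o(1))\,\theta_n\ \ge\ \frac{\beta+o(1)}{\lambda_n^2}+\frac{A+o(1)}{s_n^{a}} .
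\end{equation}
\item[(ii)] Suppose that $\liminf_{t\to\infty}t^{\beta_0}c(t)>0$ for some $\beta_0\in(0,1/2)$. Then the reverse of \eqref{key} holds along every upper $\beta$-sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We rescale and define the comparison functions.

Let
\[
w(r,\xi):=u(t_nr,s_n+\sqrt{t_n}\,\xi),\qquad\sigma(r):=\frac{s(t_nr)-s_n}{\sqrt{t_n}},\qquad\ell:=\min_{1/2\le r\le1}\sigma'(r).
\]
Then $w_r=w_{\xi\xi}$ for $\xi>\sigma(r)$, and Lemma \ref{touch} applies in these variables. We have $\sigma(1)=0$, $\sigma'(1)=\lambda_n$ and $\sigma(r)\le-\ell(1-r)$ on $[1/2,1]$. By \eqref{fast}, $\ell\to\infty$ as $n\to\infty$.

Fix $r_1\in[1/2,1)$, and let $D_-$ and $D_+$ be the minimum and maximum of $w(r_1,\xi)$ over $|\xi|\le\sqrt\ell$. We claim that
\begin{equation}\label{D}
D_\pm=1+(A+o(1))s_n^{-a}+O(e^{-\ell/4}).
\end{equation}
Indeed, for large $n$ such $\xi$ satisfy $\xi-\sigma(r_1)\ge\sqrt\ell$. So by Lemma \ref{far}(i) we may replace $u$ by $\hat u$, with an error $O(e^{-\ell/4})$. Up to an error of the same order, $\hat u$ at these points is an average of $u_0$ over $|x-s_n|\le2\sqrt{\ell t_n}$. Since $s_n\ge\ell\sqrt{t_n}/2$, we have $x/s_n\to1$ uniformly on that interval, and \eqref{D} follows from \eqref{tail}.

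Next fix $\tilde\beta\in(0,1/2)$, and put $h:=1/(2\tilde\beta)$ and $\alpha:=\lambda_n\sqrt h$. The similarity solution
\[
Q(r,\xi):=\frac1{\erfc\alpha}\erfc\frac{\xi+2\alpha\sqrt h}{2\sqrt{h-1+r}}
\]
solves the heat equation and decreases in $\xi$. It equals $1$ on the curve $\xi=\chi(r):=2\alpha(\sqrt{h-1+r}-\sqrt h)$. We have $\chi(1)=0$ and, by Lemma \ref{lf}(i),
\begin{equation}\label{Q}
\chi'(r)=\frac{\lambda_n}{\sqrt{1-2\tilde\beta(1-r)}},\qquad
-Q_\xi(1,0)=\frac{f(\alpha)}{\sqrt h}=\lambda_n\Big(1+\frac{\tilde\beta+o(1)}{\lambda_n^2}\Big).
\end{equation}

To localize the comparison we use one more solution of the heat equation,
\[
\varphi(r,\xi):=e^{r-1}(e^\xi+2e^{-\xi}),\qquad\varphi(1,0)=3,\quad\varphi_\xi(1,0)=-1 .
\]
Since $e^\xi+2e^{-\xi}\ge3e^{-\xi/3}$, for $1/2\le r\le1$ it satisfies
\begin{equation}\label{phi}
\varphi(r,\sigma(r))\ge3+(\ell-3)(1-r),\qquad\varphi(r,\xi)\ge\max\{1,e^{|\xi|-1}\}.
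\end{equation}

\textbf{Step 2.} We touch from below and prove (i).

Here $\sigma'(r)\ge\lambda_nr^{-\beta}$, so $\ell=\lambda_n$. Take $r_1=1/2$, $\tilde\beta=\beta$ and $\eta:=\lambda_n^{-3}$. By concavity, $r^{2\beta}\le1-2\beta(1-r)$. Hence $\sigma'\ge\chi'$, and so $\sigma\le\chi$ and $Q(r,\sigma(r))\ge1$ on $[r_1,1]$. Define
\[
\underline w:=D_--\eta\varphi-BQ,\qquad B:=D_--3\eta-\theta_n .
\]
Then $B\to1$ and $\underline w(1,0)=\theta_n$. Let $n$ be large. On the interface, \eqref{phi} gives $\underline w\le\theta_n\le w$. At $r=r_1$ we have $\underline w\le D_-\le w$ if $|\xi|\le\sqrt\ell$, and $\underline w\le M-\eta e^{\sqrt\ell-1}<0$ otherwise. By Lemma \ref{touch},
\[
\sqrt{t_n}\,U_z(t_n,0)\ge\underline w_\xi(1,0)\ge-BQ_\xi(1,0).
\]
We combine this with \eqref{St}, \eqref{solid} and \eqref{Q}, and divide by $\lambda_n$, to obtain
\[
1\ge D_--3\eta-\theta_n+\frac{\beta+o(1)}{\lambda_n^2}-\frac{m\theta_n}{\lambda_n}.
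\]
Both $\eta$ and $e^{-\ell/4}$ are $o(\lambda_n^{-2})$, so \eqref{key} follows from \eqref{D}.

\textbf{Step 3.} We touch from above in the liquid.

Under the hypothesis of (ii), $\ell$ is at least a positive power of $t_n$ for large $n$, while $\theta_n$ and $\eta:=\theta_n/\sqrt\ell$ are at least a negative power of $t_n$. Hence
\begin{equation}\label{big}
\eta\,e^{\epsilon\sqrt\ell}\to\infty\quad\mbox{for every }\epsilon>0 .
\end{equation}
Fix $\tilde\beta\in(\beta,1/2)$, and choose $r_1$ so that $r^{2\beta}\ge1-2\tilde\beta(1-r)$ on $[r_1,1]$. On this interval $\sigma'\le\lambda_nr^{-\beta}\le\chi'$. So $\sigma\ge\chi$, and $Q\le1$ for $\xi\ge\sigma(r)$. Define
\[
\overline w:=D_++\eta\varphi-BQ,\qquad B:=D_++3\eta-\theta_n .
\]
Again $B\to1$ and $\overline w(1,0)=\theta_n$. Let $n$ be large. By \eqref{phi} and \eqref{excess},
\[
\overline w(r,\sigma(r))\ge\theta_n\Big(1+\frac{\ell-3}{\sqrt\ell}(1-r)\Big)\ge w(r,\sigma(r)).
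\]
Consider $r=r_1$ and $\xi\ge\sigma(r_1)$. If $|\xi|\ge\sqrt\ell$, then $\overline w\ge\eta e^{\sqrt\ell-1}-B\ge M$ by \eqref{big}. If $|\xi|\le\sqrt\ell$, then $\xi-\chi(r_1)\ge\sqrt\ell$. In that case Lemma \ref{lf}(i) and \eqref{big} give $BQ\le Be^{-\ell/(4h)}\le\eta$, and hence $\overline w\ge D_+\ge w$. By Lemma \ref{touch},
\begin{equation}\label{Uup}
\sqrt{t_n}\,U_z(t_n,0)\le\overline w_\xi(1,0)\le-BQ_\xi(1,0).
\end{equation}

\textbf{Step 4.} We touch from above in the solid and prove (ii).

Apply Lemma \ref{touch} to $W=V$, with $T=t_n/2$ and
\[
H(\tau,x):=\theta_n\exp\big(x/\sqrt{t_n}+\tau/t_n-1\big).
\]
In the solid $y(\tau)/\sqrt{t_n}\ge\ell(1-r)/\sqrt d$. Therefore
\[
H(\tau,y(\tau)+z)\ge\theta_n\exp\big((\ell/\sqrt d-1)(1-r)\big)\quad\mbox{for } z\ge0 .
\]
For large $n$ the right-hand side is at least $\theta(\tau)$ by \eqref{excess}, and at $r=1/2$ it is at least $M$ by \eqref{big}. Thus $\sqrt{t_n}\,V_z(t_n,0)\le\theta_n$. Together with \eqref{St}, \eqref{Q} and \eqref{Uup}, this gives
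\[
1\le D_++3\eta-\theta_n+\frac{\tilde\beta+o(1)}{\lambda_n^2}+\frac{m\theta_n}{\lambda_n}.
\]
Both $\eta$ and $e^{-\ell/4}$ are $o(\theta_n)$, and $\tilde\beta$ can be taken arbitrarily close to $\beta$. So (ii) follows from \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3} and of Theorem \ref{th2}{\rm (ii)}]
In all three cases $0<\beta_*<1/2$. Put
\[
\Gamma(t):=t^{\beta_*}c(t),\qquad S(t):=t^{\beta_*-1}s(t),
\]
and let $\gamma_-\le\gamma_+$ be the lower and upper limits of $\Gamma$. By $(\mathbf K)$ we have $\theta\sim(c/\mu)^{1/p}$. After multiplication by $t_n^{a(1-\beta_*)}$, inequality \eqref{key} becomes
\begin{equation}\label{key2}
(1+o(1))E_1\Big(\frac\Gamma\mu\Big)^{1/p}-(\beta+o(1))\frac{E_2}{\Gamma^2}\ \ge\ \frac{A+o(1)}{S^a}\qquad\mbox{at } t=t_n,
\end{equation}
where $E_1:=t^{a(1-\beta_*)-\beta_*/p}$ and $E_2:=t^{a(1-\beta_*)+2\beta_*-1}$. By the choice of $\beta_*$, we have $E_i\equiv1$ if $e_i=1$, and $E_i\to0$ if $e_i=0$.

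\textbf{Step 1.} We show that $0<\gamma_-\le\gamma_+<\infty$ in cases (I) and (III).

Suppose that $\gamma_-=0$. Take $\beta\in(0,\beta_*)$ and a lower $\beta$-sequence along which $\Gamma\to0$. Since $s_n\ge c_n(t_n-1)$, we have $S\ge\Gamma/2$ along this sequence. Then \eqref{key2} gives $\Gamma^{-2}\le C+C\Gamma^{-a}$, which is impossible. So $\gamma_->0$, and Lemma \ref{fine}(ii) applies.

Suppose that $\gamma_+=\infty$. Take $\beta\in(\beta_*,1/2)$ and an upper $\beta$-sequence along which $\Gamma\to\infty$, and use the reverse of \eqref{key2}. In case (I), $S$ is bounded below because $\gamma_->0$, so $\Gamma^{1/p}\le C$. In case (III), integrating $c(\tau)\le c_n(t_n/\tau)^\beta$ gives $S\le C\Gamma$, and since $A<0$ we get $\Gamma^{-a}\le C\Gamma^{-2}$. Both conclusions contradict $\Gamma\to\infty$.

\textbf{Step 2.} We prove the same bounds in case (II).

As $A>0$, the last term of \eqref{key} may be dropped. If $t^{p/(2p+1)}c(t)$ had lower limit $0$, Lemma \ref{peaks} would give a lower $\beta$-sequence with $\beta\in(0,1/2)$ and $\theta_n\lambda_n^2\to0$, contradicting \eqref{key}. So Lemma \ref{fine}(ii) applies.

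Let $g(t)$ and $G(t)$ be the minimum and maximum of $\Gamma$ on $[1,t]$. Integration gives $g/2\le S\le CG$ for $t\ge2$. Any sequence of times tending to $\infty$ at which $\Gamma=G$ is an upper $\beta_*$-sequence. Since $g\le\Gamma(1)\le G$, the reverse of \eqref{key2} shows that $G\le Cg^{-ap}$ at all large times with $\Gamma=G$. Enlarging $C$, and using that $g$ is nonincreasing, we obtain this inequality for all $t\ge1$. In the same way, \eqref{key2} at the times with $\Gamma=g$ gives $g\ge G^{-ap}/C$ for all $t\ge1$. Hence $G\le CG^{(ap)^2}$. Since $ap<1$, $G$ is bounded, and then $g$ is bounded away from $0$.

\textbf{Step 3.} We identify the limit.

All limit points of $(1-\beta_*)S(t)$ lie in $I:=[\gamma_-,\gamma_+]$. Let $F(\gamma)$ be the left-hand side of \eqref{gamma}, and let $A_1:=A(1-\beta_*)^a$. We apply \eqref{key2} and its reverse along the sequences given by Lemma \ref{peaks} with $\rho=\beta_*$. Letting $n\to\infty$ and then $\beta\to\beta_*$, we find
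\[
F(\gamma_-)\ge\min_{\gamma\in I}A_1\gamma^{-a},\qquad F(\gamma_+)\le\max_{\gamma\in I}A_1\gamma^{-a}.
\]
These inequalities say that
\[
\begin{cases}
\gamma_+^{a}F(\gamma_+)\le A_1\le\gamma_-^{a}F(\gamma_-) & \mbox{ if } A\le0,\\[1mm]
\gamma_+^{-a}F(\gamma_+)\le A_1(\gamma_-\gamma_+)^{-a}\le\gamma_-^{-a}F(\gamma_-) & \mbox{ if } A>0 .
\end{cases}
\]
Since $a<1/p\le1$, both $\gamma^aF(\gamma)$ and $\gamma^{-a}F(\gamma)$ are strictly increasing. Therefore $\gamma_-=\gamma_+$, and this number is the unique positive root of \eqref{gamma}. In case (I) with $A=0$ we obtain \eqref{law}.

\textbf{Step 4.} We prove \eqref{profile}.

Let $\delta\in(0,1/2)$. By Step 3 there is $r_1<1$ such that $|c(\tau)/c(t_0)-1|\le\delta/2$ for $T:=r_1t_0\le\tau\le t_0$ and all large $t_0$. We apply Lemma \ref{touch} to two semi-waves.

For the parameters $(1+\delta,\delta,(1+\delta)c(t_0))$ we have $\zeta\ge0$ and $c'\zeta(T)\to\infty$ as $t_0\to\infty$. The ordering at time $T$ then follows from Lemma \ref{far}(iii). For the parameters $(1-\delta,0,(1-\delta)c(t_0))$ we have $\zeta\le0$ and $|\zeta(T)|/\sqrt{t_0}\to\infty$. Here $q(z+\zeta(T))\le0$ for $z\le|\zeta(T)|$, while $U(T,z)\ge1-\delta$ for larger $z$ by Lemma \ref{far}(i). Thus, for large $t_0$ and all $z\ge0$,
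\[
(1-\delta)\big(1-e^{-(1-\delta)c(t_0)z}\big)\le U(t_0,z)\le1+\delta-e^{-(1+\delta)c(t_0)z}.
\]
Both bounds differ from $1-e^{-c(t_0)z}$ by $O(\delta)$, uniformly in $z\ge0$. This proves \eqref{profile}.
\end{proof}

\section{Proof of the results on similarity solutions in Subsection 3.2}

\subsection{Proof of Lemma \ref{lf}(i)}
These are classical properties of Mills' ratio; see \cite{S}. The probability density proportional to $e^{-x^2}$ on $(\alpha,\infty)$ has mean $f(\alpha)$ and second moment $\alpha f(\alpha)+1/2$. Hence $f>\alpha$ and $f'=2f(f-\alpha)>0$. The variance equals $(1-f')/2$, so $f'<1$.

The expansion of $f$ follows from $\sqrt\pi\,\alpha e^{\alpha^2}\erfc\alpha=1-\frac1{2\alpha^2}+O(\alpha^{-4})$. The last inequality follows by integrating $e^{-(x+v)^2}\le e^{-v^2}e^{-x^2}$ over $x>\alpha$. \qed

\subsection{Proof of Lemma \ref{lf}(ii)}
The function $\alpha-\Delta f(\alpha)$ is negative at $0$ and has derivative greater than $1-\Delta$. The same is true of the difference between the two sides of \eqref{alpha}. So each has exactly one zero, which is positive.

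We have $\Phi'>1-\Delta-k\Delta_s/d$, which settles the first alternative in \eqref{cond}. In the second alternative, $\Phi$ is a convex combination of $\alpha-\Delta f(\alpha)$ and $\alpha-\Delta J(\alpha)$, where
\[
J(\alpha):=f(\alpha)-f(-\alpha)=-\frac12\frac{d}{d\alpha}\log\big(1-\erf^2\alpha\big).
\]
We use the classical identity
\[
1-\erf^2\alpha=Z(\alpha^2),\qquad Z(x):=\frac4\pi\int_0^1\frac{e^{-x(1+v^2)}}{1+v^2}\,dv,
\]
whose two sides have the same derivative in $\alpha$ and agree at $\alpha=0$. By H\"older's inequality $\log Z$ is convex, so $J(\alpha)/\alpha=-(\log Z)'(\alpha^2)$ is nonincreasing for $\alpha>0$. For $\alpha\ge\alpha_0$ we have $\Delta J(\alpha)<\Delta f(\alpha)\le\alpha$. Thus $1-\Delta J(\alpha)/\alpha$ is positive and nondecreasing on $[\alpha_0,\infty)$. It follows that $\alpha-\Delta J(\alpha)$, and hence $\Phi$, is strictly increasing there. \qed

\end{document}
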